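\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\la}{\lambda}
\newcommand{\isom}{\cong}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
 {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
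\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\begin{document}

\title[Invisibility in principally polarized threefolds]%
{Invisibility of Tate-Shafarevich groups in principally polarized
abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve such that inertia at $2$ acts on $E[3]$
through a non-abelian group. We show that if $E$ lies in a principally
polarized abelian threefold, then the degree of the polarization on $E$
is not divisible by $2^{16}$. We deduce that infinitely many elliptic
curves over $\Q$ have elements in their Tate-Shafarevich group that are
not visible in any principally polarized abelian variety of dimension at
most $3$. Bruin and Fisher gave examples of this kind for dimension $2$.

The obstruction is $2$-adic. We determine exactly which elliptic curves
over $p$-adic fields satisfy a bound of this type, and show that there
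is no such bound in dimension $4$.
\end{abstract}

\maketitle

\renewcommand{\theenumi}{\roman{enumi}}

\section{Introduction}

Let $E$ be an elliptic curve over a number field $k$, and let
$\iota\colon E\to A$ be an embedding in an abelian variety over $k$.
Following Mazur \cite{CM,Mazur}, an element of $H^1(k,E)$ is called
\emph{visible} in $A$ if it maps to zero in $H^1(k,A)$. This means that
the corresponding genus $1$ curve is a coset of $E$ in $A$. One would
like to know how small $A$ can be taken for a given element of the
Tate-Shafarevich group $\Sha(E/k)$. An element of order $n$ is always
visible in a Weil restriction of $E$ of dimension at most $n$
\cite[Proposition 2.4]{AS}, and this abelian variety is principally
polarized.

For $n=2$ and $n=3$ a surface is enough, by work of Klenke
\cite{Klenke}, Bruin \cite{Bruin} and Mazur \cite{Mazur}; see also
\cite{Fisher2}. Bruin and Dahmen \cite{BD} showed that for $n=3$ one may
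use the Jacobian of a genus $2$ curve. In the other direction, Fisher
\cite{FisherInvis} found elements of orders $6$ and $7$ that are visible
in no abelian surface. Bruin and Fisher \cite[Proposition 9.3]{BF} found
elements of order $4$ that are visible in no principally polarized
abelian surface. They did this by computing a K3 surface that
parametrizes the possible visualizations, and checking that it has no
$p$-adic points for a suitable prime $p$. Threefolds have been used to
visualize elements of orders $5$ and $7$ in \cite{BCC,Fisher7}, but we
know of no published example of an element of $\Sha(E/k)$ for which even
the Jacobians of genus $3$ curves can be excluded.

In this article we take the invisibility theorem of Bruin and Fisher
from dimension $2$ to dimension $3$, at the cost of using elements of
larger order. A polarization on $A$ restricts to $N$ times the principal
polarization on $E$, for an integer $N$ that we call the
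\emph{exponent}. It kills every element visible in $A$. Our results are
as follows.
\begin{enumerate}
\item Let $E/\Q_2$ be an elliptic curve such that inertia acts on $E[3]$
through a non-abelian group. Then the exponent of $E$ in a principally
polarized abelian threefold over $\Q_2$ is never divisible by $2^{16}$.
Theorem~\ref{T:quat} gives a bound over every $2$-adic field, and for
every polarization whose degree is a power of $2$.
\item Let $E/\Q$ satisfy this condition at $2$, and suppose that
$E(\Q)[2]=0$. An example is $y^2=x^3-4x+4$. Then for each $m\geq16$, a
positive proportion of the quadratic twists of $E$ have elements of
order $2^m$ in their Tate-Shafarevich group. None of these elements is
visible in a principally polarized abelian variety of dimension at most
$3$ (Theorem~\ref{T:main}).
\item Let $E$ be an elliptic curve over a finite extension of $\Q_p$.
The power of $2$ dividing the exponent of $E$ in a principally polarized
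threefold is bounded if and only if $p=2$, the Galois group acts on
$E[3]$ through a non-abelian group, and the image of inertia has order
divisible by $4$ (Theorem~\ref{T:class}).
\item In dimension $4$ there is no such bound, for any elliptic curve.
There is also no local obstruction to making an element of $\Sha(E/k)$
of prime power order visible in a principally polarized fourfold
(Proposition~\ref{P:four}). So for these elements $3$ is the largest
dimension that a local obstruction can exclude.
\end{enumerate}

We use no equations for moduli spaces. The model for our argument is the
case $A=E^3$, where $N=a^2+b^2+c^2$ for coprime integers $a,b,c$, and so
$4\nmid N$. In general we reduce modulo a prime above $2$. The
homomorphisms between the reductions of $E$ and $A$ that commute with
wild inertia form a positive definite lattice of rank at most $3$. Since
wild inertia is a $2$-group, this lattice is unimodular at every odd
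prime, and Hilbert reciprocity makes it anisotropic at $2$. If $N$ is
divisible by a large power of $2$ then the same is therefore true of the
reduction of $\iota$. We show that this is impossible for an embedding.
Non-abelian inertia at $2$ has been used before to control the effect of
a congruence between two elliptic curves on the Weil pairing; see Freitas
and Kraus \cite{FK} and Freitas and Mocanu \cite[Section 7]{FM}. The
elements of $\Sha$ in (ii) are supplied by a theorem of Smith
\cite{Smith}.

We do not expect that $2^{16}$ is best possible. The exponent $8$ always
occurs, so it cannot be replaced in (i) by a power of $2$ smaller than
$16$. We also do not exclude threefolds with arbitrary polarizations,
nor prove that the dimension needed to visualize an element of
$\Sha(E/\Q)$ is unbounded.

\subsection{Outline of the article}

In Section~\ref{S:prelim} we define the exponent and recall what we need
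about semistable reduction. Section~\ref{S:div} contains two estimates,
one for formal groups and one for lattices. We combine them in
Section~\ref{S:quat} to prove (i), and adapt the argument in
Section~\ref{S:cyc} to inertia groups that are cyclic of order $4$. In
Section~\ref{S:large} we construct embeddings with large exponent, and
prove (iii) and (iv). The examples over $\Q$, and over other number
fields, are in Section~\ref{S:examples}.

\section{Preliminaries}
\label{S:prelim}

\subsection{Notation}

We write $G_F$ for the absolute Galois group of a field $F$, and $v$ for
the $2$-adic valuation, normalized on every extension of $\Q_2$ so that
$v(2)=1$. The dual of an abelian variety $A$ is $A^\vee$, its Tate
modules are $T_\ell A$, and $V_\ell A=T_\ell A\otimes\Q$. We identify an
elliptic curve with its dual. An \emph{embedding} is a homomorphism that
is a closed immersion. The quaternion group of order $8$ is $Q_8$.

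\subsection{Exponents}

Let $\la\colon A\to A^\vee$ be a polarization. For a homomorphism $x$
from an elliptic curve $E$ to $A$ we put
$x^\dagger=x^\vee\la\colon A\to E$. If $x\neq0$ then $x^\dagger x$ is a
polarization on $E$, and so is a positive integer.

\begin{Definition}
The \emph{exponent} of an embedding $\iota\colon E\to A$, with respect
to $\la$, is the integer $N=\iota^\dagger\iota$.
\end{Definition}

\begin{Lemma}
\label{L:kill}
If $\iota$ and $\la$ are defined over $k$, then every element of
$H^1(k,E)$ that is visible in $A$ is killed by $N$.
\end{Lemma}

\begin{proof}
If $\iota_*\eta=0$ then $N\eta=\iota^\dagger_*\iota_*\eta=0$.
\end{proof}

Replacing $A$ by $A\times E$, with the product polarization, does not
change the exponent. So a bound for threefolds also holds in smaller
dimensions.

\subsection{Semistable reduction}
\label{S:ss}

Let $F$ be a finite extension of $\Q_p$, or the completion of the
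maximal unramified extension of such a field. Let $A/F$ be an abelian
variety, and let $L/F$ be a finite Galois extension, with group $G$ and
residue field $\kappa$, over which $A$ is semistable. The identity
component of the special fibre of the N\'eron model of $A_L$ is an
extension of an abelian variety $A_0/\kappa$ by a torus. We use the
following standard facts; see \cite[Expos\'e IX]{SGA7} and
\cite[Chapter II]{FC}.
\begin{enumerate}
\item The functor $A\mapsto A_0$ is additive, commutes with duality, and
takes polarizations to polarizations. We write $x_0$ for the reduction
of a homomorphism~$x$.
\item The group $G$ acts semilinearly on $A_0$, and the reductions of
homomorphisms defined over $F$ are equivariant. For $\ell\neq p$ the
resulting $G_F$-module $T_\ell A_0$ is a subquotient of $T_\ell A$.
\item For $\ell\neq p$, an abelian variety is semistable if and only if
inertia acts unipotently on its $\ell$-adic Tate module. If $p\neq3$
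then $A$ is semistable over $F(A[3])$. The characteristic polynomial on
$V_\ell A$ of an element of inertia has integer coefficients.
\end{enumerate}
In particular, if $E$ has good reduction over $L$ and
$\iota\colon E\to A$ has exponent $N$, then $\iota_0\colon E_0\to A_0$
is $G$-equivariant and $\iota_0^\dagger\iota_0=N$. Since $G$ preserves
$\la_0$, a homomorphism $x\colon E_0\to A_0$ commutes with a given
element of $G$ if and only if $x^\dagger$ does.

If $E$ has potentially good reduction then inertia acts on $T_\ell E$,
for every $\ell\neq p$, through the same subgroup
$\Phi\subset\Aut(E_0)$. This group acts faithfully on $E[\ell]$ when
$\ell\geq3$; see \cite[Section 2]{ST}. It is cyclic of order $1,2,3,4$
or $6$, or has order $12$ (with $p=3$ and a normal subgroup of order
$3$), or is $Q_8$ or $\SL_2(\F_3)$ (with $p=2$). If $E$ has potentially
multiplicative reduction and $p\neq3$, then inertia acts on $E[3]$
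through a cyclic group of order dividing $6$. So if $p=2$ and the image
of inertia in $\Aut(E[3])$ has order divisible by $4$, then $E$ has
potentially good reduction and $E_0$ is supersingular.

\section{Two divisibility estimates}
\label{S:div}

\subsection{Formal groups}

The reduction of an embedding need not be an embedding. The failure is
bounded in terms of the ramification; see \cite{VZ} for general results
of this kind. We need the following explicit version.

\begin{Lemma}
\label{L:formal}
In the situation of Section~\ref{S:ss}, suppose that $p=2$, that $E_0$
is a supersingular elliptic curve, and that $L$ has absolute
ramification index $e\leq2^s$, where $s$ is an integer. Let
$\iota\colon E\to A$ be an embedding, and let $2^h$ be the order of the
$2$-primary part of the group scheme $\ker\iota_0$. Then $h\leq s+1$.
\end{Lemma}

\begin{proof}
Let $\widehat E$ and $\widehat A$ be the formal groups of the N\'eron
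models over $L$. Then $\iota$ induces a tuple $\widehat\iota(X)$ of
power series with integral coefficients and no constant term. The
$2$-primary part of $\ker\iota_0$ is connected with connected Cartier
dual, so it has no non-zero homomorphism to a torus. It is therefore
killed by the map on special fibres of N\'eron models. Hence
$\widehat\iota(X)$ is divisible by $X^{2^h}$ modulo the maximal ideal.
For a point $y$ on either formal group we write $v(y)$ for the least
valuation of its coordinates. Then
\begin{equation}
\label{E:lower}
v(\widehat\iota(x))\geq\min\big(1/e+v(x),\,2^hv(x)\big).
\end{equation}

On $\widehat E$ the series $[2](X)=2X+\cdots$ has Weierstrass degree
$4$. So the valuations of the three points of order $2$ add up to $1$,
and for $x'\neq0$ the valuations of the four solutions of $[2](x)=x'$
add up to $v(x')$. By induction there is a point $x$ of order $2^{s+1}$
with $v(x)\geq1/(3\cdot4^s)$.

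On $\widehat A$ we have $[2](y)=2y+(\text{terms of degree at least }2)$.
If $v(y)>1$ then $v([2]y)=v(y)+1$. So every non-zero point $y$ of
$2$-power order has $v(y)\leq1$, and hence $v([2]y)\geq2v(y)$. As
$\iota$ is injective, $y=\widehat\iota(x)$ has order $2^{s+1}$.
Therefore $2^sv(y)\leq v([2^s]y)\leq1$, and so $v(y)\leq2^{-s}\leq1/e$.
Now \eqref{E:lower} gives $2^hv(x)\leq2^{-s}$. Thus
$2^h\leq3\cdot2^s$, as required.
\end{proof}

\subsection{Lattices}

By a \emph{lattice} we mean a free abelian group $\Lambda$ of finite
rank with a positive definite symmetric pairing
$\pair{\ }{\ }\colon\Lambda\times\Lambda\to\Z$. We write
$\Lambda^*\subset\Lambda\otimes\Q$ for its dual. Its discriminant is the
order of $\Lambda^*/\Lambda$.

\begin{Lemma}
\label{L:lattice}
Let $\Lambda$ be a lattice of rank $r\leq3$. If $r\geq2$, suppose that
its discriminant is a power of $2$. Suppose that $2^c$ kills the
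$2$-primary part of $\Lambda^*/\Lambda$. If $x\in2^a\Lambda$ and
$x\notin2^{a+1}\Lambda$, then
\[ v(\pair xx)\leq2a+c+r-1. \]
\end{Lemma}

\begin{proof}
Choose $y\in\Lambda^*$ such that $b=\pair xy$ has valuation $a$. Since
$v(\pair yy)\geq-c$, it suffices to show that $n=\pair xx\pair yy$
satisfies $v(n)\leq2a+r-1$.

If $r=1$ then $n=b^2$. If $r=2$ then $n=b^2+\delta w^2$ with
$\delta\in\{1,2\}$ and $w\in\Q$, and so $v(n)\leq2a+1$. If $r=3$ then
the quadratic form is anisotropic over $\R$. It is isotropic over
$\Q_\ell$ for all odd $\ell$, since $\ell$ does not divide the
discriminant. By Hilbert reciprocity it is anisotropic over $\Q_2$. If
we had $v(n)\geq2a+3$ then $b^2-n$ would be a non-zero square in $\Q_2$,
and the $\Q_2$-span of $x$ and $y$ would contain an isotropic vector.
\end{proof}

\section{Bounding the exponent in the quaternion case}
\label{S:quat}

This section is devoted to the proof of the following bound.

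\begin{Theorem}
\label{T:quat}
Let $F/\Q_2$ be a finite extension with ramification index at most
$4^f$, where $f\geq0$ is an integer. Let $E/F$ be an elliptic curve such
that inertia acts on $E[3]$ through a non-abelian group. Let $A/F$ be an
abelian variety of dimension at most $3$, with a polarization $\la$
whose kernel is killed by $2^t$. Then the exponent $N$ of any embedding
$\iota\colon E\to A$ over $F$ satisfies
\[ v(N)\leq15+t+2f. \]
\end{Theorem}

We may assume that $\dim A=3$. We replace $F$ by the completion of its
maximal unramified extension, so that $\kappa=\overline\F_2$. Let $L$ be
the smallest extension of $F$ over which $A$ is semistable. Then
$G=\Gal(L/F)$ acts faithfully on the semisimplification $V$ of $V_3A$,
and acts on $E_0$ and $A_0$ by automorphisms over $\kappa$.

Let $P\subset G$ be the wild inertia subgroup. It is a normal
$2$-subgroup, and $G/P$ is cyclic of odd order. By hypothesis the action
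on $E_0$ gives a surjection $\rho\colon P\to Q_8\subset\Aut(E_0)$. The
group $Q_8$ spans $D=\End(E_0)\otimes\Q$, which is the quaternion
algebra ramified at $2$ and $\infty$. We also note that there is a
symmetric isogeny $\mu\colon A^\vee\to A$ with $\mu\la=2^t$, and hence
$\mu_0\la_0=2^t$.

\subsection{The isotypic part}

Let $\Lambda$ be the group of $P$-equivariant homomorphisms
$E_0\to A_0$. For $x,y\in\Lambda$ the endomorphism $x^\dagger y$
commutes with $Q_8$, and so is an integer. The pairing
$\pair xy=x^\dagger y$ makes $\Lambda$ a lattice. It contains $\iota_0$,
and $\pair{\iota_0}{\iota_0}=N$.

Let $P_1=\rho^{-1}(\pm1)$, and let $A_1\subset A_0$ be the largest
abelian subvariety on which each $g\in P_1$ acts as $\rho(g)=\pm1$. It
is stable under $G$. The group $P$ acts on it through $Q_8$, and this
gives an embedding $D\to\End(A_1)\otimes\Q$. We put $r=\dim A_1$.

Every element of $\Lambda$ has image in $A_1$, so $1\leq r\leq3$. If
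$x_1,\ldots,x_n\in\Lambda$ are linearly independent then the map
$E_0^n\to A_1$ they define has finite kernel, since its composite with
$(x_1^\dagger,\ldots,x_n^\dagger)$ is their Gram matrix. So $\Lambda$
has rank at most $r$.

\begin{Lemma}
\label{L:proj}
A $P_1$-equivariant homomorphism $A_0\to A_1$ is determined by its
restriction to $A_1$. There is a $P$-equivariant homomorphism
$\pi\colon A_0\to A_1$ whose restriction to $A_1$ is $2^{3-r}$.
\end{Lemma}

\begin{proof}
We twist the action of $P_1$, letting $g$ act as $\rho(g)g$. The sum of
the elements of $P_1$ then maps $A_0$ into $A_1$, and is multiplication
by $|P_1|$ on $A_1$. This proves the first statement.

Let $A'\subset A_0$ be a $P_1$-stable abelian subvariety strictly
containing $A_1$. The twisted action of $P_1$ on $A'$ is through a
non-trivial $2$-group, which has a central involution $z$. Then
$(1+z)A'$ is $P_1$-stable and contains $A_1$. It is smaller than $A'$,
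since $z$ acts trivially on it. Moreover $1+z$ is $P_1$-equivariant, and
is multiplication by $2$ on $A_1$. Starting from $A_0$ we reach $A_1$ in
at most $3-r$ such steps. We take $\pi$ to be the composite, multiplied
by a suitable power of $2$. For $g\in P$ the first statement shows that
$g\pi g^{-1}=\pi$.
\end{proof}

\begin{Lemma}
\label{L:super}
If $r\geq2$ then there is an isogeny $E_0^r\to A_1$ whose kernel is
killed by $2$.
\end{Lemma}

\begin{proof}
We first show that $A_1$ is supersingular. Otherwise its $2$-divisible
group has, up to isogeny, an isoclinic part with slope other than $1/2$.
By the symmetry of the Newton polygon this part has height at most $3$.
Its endomorphism algebra is therefore either $M_n(\Q_2)$ with $n\leq3$,
or a division algebra of dimension $9$ over $\Q_2$. It contains the
division algebra $D\otimes\Q_2$, which therefore acts on a $\Q_2$-vector
space of dimension $1,2,3$ or $9$. This is impossible, since such a
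dimension must be divisible by $4$.

By \cite[Lemma 1.8]{LO}, a supersingular abelian variety of dimension
$r\geq2$ over an algebraically closed field is the quotient of $E_0^r$
by a subgroup scheme of the kernel of the $(r-1)$-st power of Frobenius.
For $r\leq3$ this kernel is contained in $E_0^r[2]$.
\end{proof}

\begin{Lemma}
\label{L:disc}
If $r\geq2$ then $\Lambda^*/\Lambda$ is killed by $2^{8-r+t}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:super} there are homomorphisms
$\psi_i\colon E_0\to A_1$ and $\psi_i'\colon A_1\to E_0$ with
$\sum_{i=1}^r\psi_i\psi_i'=2$. Let $R\subset Q_8$ be a set of
representatives for $Q_8/\{\pm1\}$. For $u\in R$ we define
\[ x_{i,u}=\sum_{g\in R}g\,\psi_iu^{-1}g^{-1}\quad\text{and}\quad
   y_{i,u}=\sum_{g\in R}g\,u\,\psi_i'\,g^{-1}. \]
These maps are $P$-equivariant, so $x_{i,u}\in\Lambda$. For $g,g'\in R$
the element $\sum_{u\in R}u^{-1}g^{-1}g'u$ of $D$ equals $4$ if $g=g'$,
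and is zero otherwise. Therefore
\[ \sum_{i,u}x_{i,u}\,y_{i,u}
   =4\sum_{g\in R}g\Big(\sum_i\psi_i\psi_i'\Big)g^{-1}=32 \]
in $\End(A_1)$. Put $w_{i,u}=\mu_0(y_{i,u}\pi)^\vee$. Then
$w_{i,u}^\dagger=2^ty_{i,u}\pi$ is $P$-equivariant, and so
$w_{i,u}\in\Lambda$. For every $x\in\Lambda\otimes\Q$ we now have
\[ \sum_{i,u}\pair{w_{i,u}}{x}\,x_{i,u}
   =2^t\sum_{i,u}x_{i,u}\,y_{i,u}\,\pi x=2^{8-r+t}x. \]
If $x\in\Lambda^*$ then the left hand side belongs to $\Lambda$.
\end{proof}

\subsection{The order of the inertia group}

\begin{Lemma}
\label{L:order}
We have $|G|\leq2^{12}$. If $r\geq2$ then $|G|\leq2^8$.
\end{Lemma}

\begin{proof}
The threefold $A$ is isogenous to the product of $E$ and an abelian
surface. So the eigenvalues on $V$ of an element of $G$ are roots of
unity of degree at most $4$ over $\Q$. Those of odd order have order
$1$, $3$ or $5$. Since $G/P$ is generated by the image of an element of
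odd order, its order divides $15$.

The kernel of $\GL_6(\Z_3)\to\GL_6(\F_3)$ is a pro-$3$ group, and a
non-trivial element of finite order in $\GL_6(\Z_3)$ is not unipotent.
So we may identify $P$ with the image of wild inertia in $\Aut(A[3])$.
The image $\Gamma$ of $G_F$ in $\Aut(A[3])$ preserves the Weil pairing,
and so lies in $\Sp_6(\F_3)$. This group has order
$2^{10}\cdot3^9\cdot5\cdot7\cdot13$. Hence $|P|\leq2^{10}$, and if
$5\nmid|G|$ then $|G|\leq3\cdot2^{10}$.

If $5$ divides $|G|$ then $\Gamma$ contains an element $\sigma$ of order
$5$. As a $\sigma$-module, $A[3]$ is the orthogonal sum of $\F_{81}$
and a trivial module of dimension $2$. So the centralizer of $\sigma$ in
$\Sp_6(\F_3)$ is $\Z/10\Z\times\SL_2(\F_3)$, and its centralizer
$P^\sigma$ in $P$ has order at most $16$. Since $\sigma$ acts trivially
on $E[3]$, conjugation by $\sigma$ preserves each fibre of $\rho$. The
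size of a fibre is prime to $5$, so each fibre contains a fixed point.
Thus $|P^\sigma|\geq8$. The index of $P^\sigma$ in $P$ therefore divides
$2^7$. It is congruent to $1$ modulo $5$, and so is $1$ or $16$. Hence
$|P|\leq2^8$ and $|G|\leq15\cdot2^8$. This proves the first statement.

If $r=3$ then $P\isom Q_8$, and so $|G|\leq120$. If $r=2$ then
$V\isom V_3A_1\oplus W$, where $W$ has dimension $2$ and trivial
determinant. A finite $2$-subgroup of $\SL_2(\Q_3)$ has order at most
$8$, so $|P|\leq64$. Since $V_3A_1$ contains $V_3E$, the representation
$V$ is a sum of three representations of dimension $2$ over $\Q_3$. So
$G$ has no element of order $5$, and $|G|\leq192$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:quat}}

The absolute ramification index of $L$ is at most $4^f|G|$. Let $h$ be
as in Lemma~\ref{L:formal}.

Suppose first that $r\geq2$. Lemmas~\ref{L:formal} and~\ref{L:order}
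give $h\leq9+2f$. Let $a$ be the largest integer with
$\iota_0\in2^a\Lambda$. Then $\iota_0$ kills $E_0[2^a]$, so $2a\leq h$,
and hence $2a\leq8+2f$. By Lemmas~\ref{L:lattice} and~\ref{L:disc},
\[ v(N)\leq2a+(8-r+t)+(r-1)\leq15+t+2f. \]

Now suppose that $r=1$. Lemmas~\ref{L:formal} and~\ref{L:order} give
$h\leq13+2f$. We have $\iota_0=\varepsilon\theta$, where
$\theta\colon E_0\to A_1$ is an isogeny of elliptic curves and
$\varepsilon\colon A_1\to A_0$ is the inclusion. So $N=N_1\deg\theta$,
where $N_1=\varepsilon^\dagger\varepsilon$ and $v(\deg\theta)=h$. By
Lemma~\ref{L:proj} we have $N_1\pi=4\varepsilon^\dagger$. Taking duals
and composing with $\mu_0$ gives
$N_1\mu_0\pi^\vee=2^{t+2}\varepsilon$. Since $\varepsilon$ is an
embedding, $N_1$ divides $2^{t+2}$. Therefore
$v(N)\leq h+t+2\leq15+t+2f$. \qed

\section{Bounding the exponent in the cyclic case}
\label{S:cyc}

When $\Phi$ is cyclic of order $4$, a Frobenius element can take the
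place of the second generator of $Q_8$. In this case we do not make the
bound explicit.

\begin{Proposition}
\label{P:cyc}
Let $F/\Q_2$ be a finite extension. Let $E/F$ be an elliptic curve such
that $G_F$ acts on $E[3]$ through a non-abelian group, and inertia acts
through a cyclic group of order $4$. Then $v(N)$ is bounded as $N$ runs
over the exponents of embeddings of $E$ in principally polarized abelian
threefolds over $F$.
\end{Proposition}

\begin{proof}
Let $\gamma$ be an element of inertia whose image generates $\Phi$, let
$\varphi\in G_F$ be a Frobenius element, and let $q$ be the order of the
residue field of $F$. For every odd prime $\ell$ the relations
\begin{equation}
\label{E:rel}
\gamma^2=-1,\qquad\varphi\gamma=-\gamma\varphi,\qquad\varphi^2=-q
\end{equation}
hold on $T_\ell E$. Indeed the first two follow from our hypotheses. They
imply that $\varphi$ has trace $0$, and its determinant is $q$. It
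follows that $E[\ell]$ is absolutely irreducible, and that $G_F$ spans
$\End(T_\ell E)$ over $\Z_\ell$.

Let $L$ be the compositum of the extensions of $F$ of degree at most
$|\GL_6(\F_3)|$. This is a finite Galois extension, over which every
abelian threefold $A/F$ is semistable. Given a principally polarized
threefold $A$ and an embedding $\iota\colon E\to A$, we let $\Lambda$ be
the group of $G$-equivariant homomorphisms $E_0\to A_0$ over the finite
field $\kappa$. By Tate's theorem \cite{Tate},
$\Lambda\otimes\Z_\ell=\Hom_{G_F}(T_\ell E,T_\ell A_0)$. The only
$G$-equivariant endomorphisms of $E_0$ are the integers. So, as before,
$\Lambda$ is a lattice containing the vector $\iota_0$ of norm $N$.

There are only finitely many principally polarized abelian varieties of
dimension at most $3$ over $\kappa$, and each has only finitely many
semilinear actions of $G$ preserving the polarization. So the
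discriminant of $\Lambda$ is bounded. By Lemma~\ref{L:formal} the power
of $2$ dividing $\iota_0$ is also bounded. The result follows from
Lemma~\ref{L:lattice} once we show that, if $\Lambda$ has rank $r\geq2$,
then no odd prime $\ell$ divides its discriminant.

Let $A_1\subset A_0$ be the sum of the images of the elements of
$\Lambda$. Then $V_\ell A_1\isom(V_\ell E)^r$. The orthogonal
complement $E_1$ of $A_1$ is either zero, or an elliptic curve with
$V_\ell E_1\not\isom V_\ell E$ as $G_F$-modules. We claim that
$E_1[\ell]\not\isom E[\ell]$. Otherwise, since $\Aut(E_1)$ acts
faithfully on $E_1[\ell]$, inertia acts on $E_1$ through the same
quotient $\Phi$, and the relations \eqref{E:rel} hold on $T_\ell E_1$.
These relations determine the traces of all the elements
$\gamma^i\varphi^j$. So $V_\ell E_1\isom V_\ell E$, which is a
contradiction.

By the claim $A_1\cap E_1$ has no $\ell$-torsion. So $T_\ell A_1$ is an
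orthogonal direct summand of $T_\ell A_0$, and the Weil pairing on it is
perfect. Since $\Z_\ell[G_F]$ acts on $T_\ell A_1$ through the matrix
algebra $\End(T_\ell E)$, the evaluation map
$T_\ell E\otimes\Lambda\to T_\ell A_1$ is an isomorphism. It identifies
the Weil pairing on $T_\ell A_1$ with the tensor product of that on
$T_\ell E$ and the pairing on $\Lambda$. So the latter is perfect over
$\Z_\ell$.
\end{proof}

\section{Embeddings with large exponent}
\label{S:large}

\subsection{Graphs}

Let $k$ be a field of characteristic $0$. Let $\iota\colon E\to A$ be an
embedding of exponent $N$ in a principally polarized abelian variety
over $k$. Then $B=\ker\iota^\dagger$ is an abelian subvariety meeting
$E$ in $E[N]$, and there is an exact sequence
\[ 0\to E[N]\to E\times B\to A\to0. \]
Each $\xi\in H^1(k,E[N])$ determines torsors $E_\xi$ and $B_\xi$ under
$E$ and $B$. An element of $H^1(k,E)$ is visible in $A$ if and only if
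it is the class of some $E_\xi$ with $B_\xi(k)\neq\emptyset$. When $A$
is a surface and $N=4$, the curves $B_\xi$ are the fibres of the K3
surface used in \cite{BF}.

Now let $k$ be a number field and let $\eta\in\Sha(E/k)$. We say there
is a \emph{local obstruction} to the visibility of $\eta$ in dimension
$g$ if, over some completion of $k$, none of the torsors $B_\xi$ has a
point. Here $(A,\iota)$ runs over the embeddings in principally
polarized abelian varieties of dimension $g$ over that completion, and
$\xi$ runs over the lifts of $\eta$ to $H^1(k,E[N])$.

\begin{Definition}
An embedding $\iota\colon E\to A$ is a \emph{graph} if $A=E\times A'$ as
principally polarized abelian varieties, and $\iota=(1,x)$ for some
homomorphism $x\colon E\to A'$. Its exponent is $1+x^\dagger x$.
\end{Definition}

\begin{Lemma}
\label{L:graph}
If $\iota$ is a graph, then $B_\xi$ has a point over every field over
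which $E_\xi$ has a point.
\end{Lemma}

\begin{proof}
The homomorphism $\iota-(N,0)\colon E\to A$ has image in $B$, and agrees
with $\iota$ on $E[N]$. It therefore induces a morphism
$E_\xi\to B_\xi$.
\end{proof}

A \emph{reverse $d$-congruence} is an isomorphism of Galois modules
$E[d]\to E'[d]$, with $E'$ an elliptic curve, that inverts the Weil
pairing. Gluing $E$ and $E'$ along such an isomorphism gives a
principally polarized abelian surface, in which $E$ has exponent $d$;
see \cite[Section 8]{BF}. Every elliptic curve admits a reverse
$3$-congruence \cite{BD,FisherHess} and a reverse $4$-congruence
\cite[Section 7]{BF} over its field of definition.

\begin{Proposition}
\label{P:four}
Let $E$ be an elliptic curve over a field $k$ of characteristic $0$, and
let $n$ be a positive integer not divisible by $12$. Then there is a
graph $E\to A$ over $k$ with $\dim A=4$ and exponent divisible by $n$.
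In particular, if $k$ is a number field, there is no local obstruction
to the visibility in dimension $4$ of an element of $\Sha(E/k)$ of order
$n$.
\end{Proposition}

\begin{proof}
If $4\nmid n$ then $1+a^2+b^2\equiv0\pmod n$ is soluble, and we take
$(1,a,b,0)\colon E\to E^4$. If $3\nmid n$ then
$1+a^2+3b^2\equiv0\pmod n$ is soluble. Indeed modulo a power of $2$ we
may take $a=2$, since $-5/3$ is a square in $\Z_2$. We then take
$(1,a,bx)\colon E\to E\times E\times S$, where $x\colon E\to S$ is an
embedding of exponent $3$ in a principally polarized surface. The last
statement follows from Lemma~\ref{L:graph}.
\end{proof}

\begin{Remark}
(i) In dimension $5$ there are graphs of every exponent, by the four
square theorem.\\
(ii) Let $x_3$ and $x_4$ be embeddings of $E$ in principally polarized
surfaces, with exponents $3$ and $4$. Then $(1,x_3)$ is a graph of
exponent $4$ in a threefold. So elements of order $4$, as used in
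\cite{BF}, have no local obstruction in dimension $3$. The embedding
$(2,x_4)$ has exponent $8$, so the number $15$ in Theorem~\ref{T:quat}
cannot be replaced by anything less than $3$.\\
(iii) The hypothesis on $\la$ in Theorem~\ref{T:quat} cannot be dropped.
For the product polarization of type $(1,1,3)$ on $E^3$, the embedding
$(1,2,b)$ has exponent $5+3b^2$, and this can be divisible by any power
of $2$.
\end{Remark}

\subsection{The classification over $p$-adic fields}

\begin{Theorem}
\label{T:class}
Let $E$ be an elliptic curve over a finite extension $F$ of $\Q_p$. The
following are equivalent.
\begin{enumerate}
\item The exponents of the embeddings of $E$ in principally polarized
abelian threefolds over $F$ have bounded $2$-adic valuation.
\item We have $p=2$, the image of $G_F$ in $\Aut(E[3])$ is non-abelian,
and the image of inertia has order divisible by $4$.
\end{enumerate}
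If these conditions fail, then every power of $2$ divides the exponent
of a graph $E\to A$ over $F$ with $\dim A=3$.
\end{Theorem}

\begin{proof}
That (ii) implies (i) is Theorem~\ref{T:quat} together with
Proposition~\ref{P:cyc}. Suppose that (ii) fails. It suffices to find a
principally polarized surface $S/F$ and a homomorphism $x\colon E\to S$
with $d=x^\dagger x\equiv7\pmod8$. Indeed $-d$ is then a square in
$\Z_2$, and $(1,bx)$ has exponent $1+db^2$.

If $E$ has potentially multiplicative reduction then it is a quadratic
twist of a Tate curve. It therefore has a $7$-isogeny
$\phi\colon E\to E'$ over $F$, and we take
$x=(\phi,0)\colon E\to E'\times E$.

Suppose that $E$ has potentially good reduction, and regard $E_0$ as a
curve over $\overline\F_p$. The Weil group of $F$ acts on the torsion of
order prime to $p$ through a subgroup
$W\subset(\End(E_0)\otimes\Q)^\times$. This subgroup is generated by
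$\Phi$ and an isogeny $\varphi$ normalizing $\Phi$, whose degree is the
order $q$ of the residue field. We claim there is a non-zero
$\alpha\in\End(E_0)$ that commutes with each element of $W$ up to sign,
and whose degree is neither a square nor twice a square. Since (ii)
fails, one of the following three cases occurs.
\begin{itemize}
\item The group $W$ is abelian. It then lies in an imaginary quadratic
subfield of $\End(E_0)\otimes\Q$. We take $\alpha$ in this field, with
norm of odd valuation at some odd split prime.
\item The group $\Phi$ has a unique subgroup $\langle\omega\rangle$ of
order $3$. We take $\alpha=\omega-\omega^2$, which has degree $3$.
\item The prime $p$ is odd, $\Phi$ is cyclic of order $4$, and $\varphi$
anticommutes with a generator. Since the action of inertia is tame, we
have $q\equiv3\pmod4$. We take $\alpha=\varphi$.
\end{itemize}
This proves the claim.

The signs define a character of $G_F$ of order at most $2$. Let $E'$ be
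the corresponding twist of $E$. By Dirichlet's theorem there is a prime
$d\equiv7\pmod8$, with $d\neq p$, modulo which $\deg\alpha$ is not a
square. Choose $u\in\Z$ with $u^2\deg\alpha\equiv-1\pmod d$. Then
$u\alpha$ induces a reverse $d$-congruence $E[d]\to E'[d]$, and this
gives the required surface $S$.
\end{proof}

\section{Examples}
\label{S:examples}

We first record the global consequence of Theorem~\ref{T:quat}. We then
combine it with Smith's theorem on quadratic twists.

\begin{Proposition}
\label{P:global}
Let $E$ be an elliptic curve over a number field $k$. Suppose that $k$
has a place above $2$, with ramification index at most $4^f$, at which
inertia acts on $E[3]$ through a non-abelian group. Let
$\eta\in H^1(k,E)$ have order divisible by $2^{16+t+2f}$. Then $\eta$ is
not visible in any abelian variety of dimension at most $3$ that has a
polarization over $k$ with kernel killed by $2^t$.
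\end{Proposition}

\begin{proof}
By Lemma~\ref{L:kill} the exponent would be divisible by $2^{16+t+2f}$.
This contradicts Theorem~\ref{T:quat} over the completion of $k$.
\end{proof}

We write $E^d$ for the quadratic twist of $E$ by $d$.

\begin{Theorem}
\label{T:main}
Let $E/\Q$ be an elliptic curve with $E(\Q)[2]=0$, such that inertia at
$2$ acts on $E[3]$ through a non-abelian group. Let $m\geq16$. Then the
integers $d\neq0$ for which $E^d$ has rank $0$ and
\[ \Sha(E^d/\Q)[2^\infty]\isom(\Z/2^m\Z)^2 \]
have positive density. For each such $d$, no element of order $2^m$ in
$\Sha(E^d/\Q)$ is visible in a principally polarized abelian variety
over $\Q$ of dimension at most $3$. The same holds for polarizations
whose kernel is killed by $2^{m-16}$.
\end{Theorem}

\begin{proof}
Let $r_i(d)$ be the largest $r$ such that $(\Z/2^i\Z)^r$ embeds in the
$2^i$-Selmer group of $E^d$. Let $P(j\mid n)$ be the probability that an
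alternating $n\times n$ matrix over $\F_2$ has kernel of dimension $j$,
and let $P(j\mid\infty)$ be the limit of
$\frac12\big(P(j\mid2n)+P(j\mid2n+1)\big)$, which is positive. For
curves with $E(\Q)[2]=0$, Smith \cite[Part I, Theorem 1.5]{Smith} shows
that the sequence $(r_i(d))_{i\geq1}$ equals a given non-increasing
sequence $(r_i)$ for a set of $d$ of density
\[ P(r_1\mid\infty)\prod_{i\geq2}P(r_i\mid r_{i-1}). \]
We take $r_i=2$ for $i\leq m$ and $r_i=0$ for $i>m$. The density is then
$2^{-m}P(2\mid\infty)$. These are the $d$ for which the
$2^\infty$-Selmer group of $E^d$ is $(\Z/2^m\Z)^2$, and this proves the
first statement.

Twisting changes the action on $E[3]$ only by signs. So inertia at $2$
acts on $E^d[3]$ through a non-abelian group, and
Proposition~\ref{P:global} applies with $f=0$.
\end{proof}

\begin{Corollary}
Let $k$ be a number field having a place above $2$ with odd ramification
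index, for instance a field of odd degree. Then there are infinitely
many elliptic curves $E/k$ for which some element of $\Sha(E/k)$ is not
visible in any principally polarized abelian variety over $k$ of
dimension at most $3$.
\end{Corollary}

\begin{proof}
We use the curves $E^d$ in Theorem~\ref{T:main}, with $E$ as in
Example~\ref{Ex:88} below. The inertia group at the given place has odd
index in that of $\Q_2$, and so contains all of wild inertia. It
therefore acts on $E^d[3]$ through a non-abelian group. The kernel of
$\Sha(E^d/\Q)\to\Sha(E^d/k)$ is killed by $[k:\Q]$. So
Proposition~\ref{P:global} applies once $m$ is large enough. The
integers $d$ represent infinitely many classes in
$k^\times/k^{\times2}$, since they have positive density.
\end{proof}

\begin{Remark}
\label{R:crit}
The condition at $2$ holds for $E/\Q$ in each of the following cases.\\
(i) The conductor of $E$ has $2$-adic valuation $3$, $5$ or $7$. Indeed
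if $E$ has additive reduction at $2$ and inertia acts on $E[3]$ through
an abelian group, then this valuation is twice the conductor exponent of
a character, and so is even.\\
(ii) We have $v(j(E))\in\{1,5\}$. The reduction is then potentially
good, and the formulae $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$ show
that $v(\Delta)$ is prime to $6$. So $12$ divides $|\Phi|$, and
$\Phi\isom\SL_2(\F_3)$.
\end{Remark}

\begin{Example}
\label{Ex:88}
The elliptic curve $E\colon y^2=x^3-4x+4$ has conductor $88=2^3\cdot11$,
and the cubic is irreducible over $\Q$. By Remark~\ref{R:crit}(i) it
satisfies the hypotheses of Theorem~\ref{T:main}. So for a positive
proportion of integers $d$ the Tate-Shafarevich group of
\[ y^2=x^3-4d^2x+4d^3 \]
has elements of order $2^{16}$. None of these is visible in a
principally polarized abelian threefold over $\Q$, and in particular
none is visible in the Jacobian of a curve of genus at most $3$.
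\end{Example}

\end{document}
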